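\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[round,comma]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\pr}{\textup{pr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\textup{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dto}{\overset{d}{\to}}
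\newcommand{\deq}{\overset{d}{=}}

\title{A short proof of the hyperplane characterization\\ of extremal dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wan showed that the tail dependence of $d$ asymptotically dependent variables is encoded by a profile random vector on the hyperplane orthogonal to $\one=(1,\ldots,1)$, which appears when the component mean is large. We give a short proof of this theorem. It rests on one scalar identity, obtained by shifting the threshold for a pair of real random variables. The limit law, the moment condition and the inversion formula all follow by substitution, and neither an exponent measure nor a spectral representation is needed. We also obtain the Gaussian profile of the H\"usler--Reiss model, in every rank, directly from the triangular array.
\end{abstract}


\section{Introduction}

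Let $\bX=(X_1,\ldots,X_d)$ have margins on the exponential scale and asymptotically dependent components, and let $\bar X$ be its component mean. The main theorem of \citet{W2026} states that
\begin{equation}\label{eq:intro}
	\bX-r\cdot\one \ \big|\ \{\bar X>r\} \dto E\cdot\one+\bU, \quad r\to\infty,
\end{equation}
where $E$ is a unit exponential variable and $\bU$, the {\it profile random vector}, is independent of $E$ and takes values in the hyperplane $\one^\perp$. Moreover, the law of $\bU$ determines the extremal dependence of $\bX$, and the possible profiles are exactly those with $\EE\{e^{\max(\bU)}\}<\infty$. Two routes to this result are available.
\begin{enumerate}
\item
	{\bf Spectral random vector}: \citet{W2026} starts from the representation $E\cdot\one+\bS$ of the limit of exceedances of the maximum \citep[Theorem~7]{RSW2018}. This limit is conditioned on a half-space, and the joint law of its mean and its projection onto $\one^\perp$ is found by integration. The moment condition and the inversion formula take further calculations.
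\item
	{\bf Exponent measure}: One constructs a limit measure for the tail of $\bX$, shows that it is homogeneous, and factorizes it into a radial and an angular part. In this framework \citet{DR2015} treat exceedances of a general homogeneous functional; \eqref{eq:intro} corresponds to the geometric mean of $e^{\bX}$. \citet[Propositions~3.2 and~3.3]{HRSE2026} decompose the generalized Pareto limit on any half-space $\{\bv^T\by>0\}$, with $\bv$ a probability vector, and compute the angular part by tilting a generator of the exponent measure.
\end{enumerate}
Both routes factorize a $d$-dimensional limit object and then read the theorem from the factorization.

In this paper, we work with one real-valued function of $\bX$ at a time. For every continuous $\ell\le\max$ that commutes with shifts along $\one$, we show that
\begin{equation}\label{eq:introkey}
	\pr\{\ell(\bX)\ge r \mid \max(\bX)\ge r\} \to c\,\EE\{e^{\ell(\bU)}\},
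\end{equation}
where $c>0$ does not depend on $\ell$. The proof involves only the two real variables $\max(\bX)$ and $\max(\bX)-\ell(\bX)$. The event $\{\bar X\ge r,\ \bX-r\cdot\one\ge\bx\}$ is itself of the form $\{\ell(\bX)\ge r\}$. Hence \eqref{eq:introkey} already contains the joint survival function of the limit in \eqref{eq:intro}.

This has two advantages. First, the independence of $E$ and $\bU$, the moment condition and the inversion formula need no separate arguments, since each comes from a choice of $\ell$. Second, the only tools are the continuous mapping theorem and the basic criteria for weak convergence. The spectral representation, an input to the first route, becomes a corollary, as does the half-space decomposition of the second.

The statements below are known, and our contribution is the proof. Its ingredients are classical. Shifting the threshold is the usual way to separate radius from angle in regular variation, see e.g., \citet{BS2009}. On the Pareto scale, \eqref{eq:introkey} is a version of the lemma of \citet{B1965} for asymptotically independent factors, as in \citet{MRR2002}. For tails of homogeneous functionals in general, see \citet{DR2015} and \citet{BMM2025}. The exponential weight that defines $\bU$ goes back to \citet{RSW2018}. All proofs are in Appendix~\ref{sec:proofs}.

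\subsection*{Notation}

For $\by\in\R^d$, we let $\max(\by)$, $\min(\by)$ and $\bar y$ be the largest, smallest and average component, and we put $\one^\perp=\{\by\mid\bar y=0\}$. Inequalities between vectors hold component by component, and $\wedge$ denotes a minimum. Expectation is written $\EE$. The letter $E$ always stands for an $\text{Exp}(1)$ variable independent of the other random elements in the same expression, so that $\pr(E\ge t)=1\wedge e^{-t}$ for all real $t$. Results of \citet{W2026} are numbered as in the arXiv version.


\section{Background on threshold exceedances} \label{sec:background}

We use the setting of \citet{W2026}.

\begin{definition}
A random vector $\bX$ in $\R^d$ belongs to $\mathcal X$ if independent copies $\bX_1,\bX_2,\ldots$ of it satisfy
\begin{equation}\label{eq:doa}
	\pr\Big\{\max_{i\le n}\bX_i-\log(n)\cdot\one\le\bx\Big\}\to G(\bx), \quad n\to\infty,
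\end{equation}
for a distribution function $G$ with Gumbel margins $G_k(x_k)=\exp(-e^{\mu_k-x_k})$, $\mu_k\in\R$.
\end{definition}

Put $V=-\log G$. Taking logarithms in \eqref{eq:doa} gives $n\,\pr\{\max(\bX-\bx)>\log n\}\to V(\bx)$. This limit is positive and finite, as it lies between the largest of the terms $e^{\mu_k-x_k}$ and their sum. By monotonicity in $r$,
\begin{equation}\label{eq:tail}
	e^r\,\pr\{\max(\bX-\bx)\ge r\}\to V(\bx), \quad r\to\infty,
\end{equation}
and the same holds with strict inequality. The event $\{\bX-r\cdot\one\le\bz,\ \max(\bX)>r\}$ is a difference of two such events. This yields the standard limit \citep{RT2006}
\begin{equation}\label{eq:z}
	\bX-r\cdot\one\ \big|\ \{\max(\bX)\ge r\}\dto\bZ, \qquad
	\pr(\bZ\le\bz)=\frac{V(\bz\wedge\zero)-V(\bz)}{V(\zero)},
\end{equation}
in $[-\infty,\infty)^d$. The law of $\bZ$ is the {\it standardized multivariate generalized Pareto distribution} of $\bX$. It satisfies $\max(\bZ)\ge0$ almost surely.

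\begin{definition}
The components of $\bX\in\mathcal X$ are asymptotically dependent if $\pr(\bZ\in\R^d)=1$.
\end{definition}

In that case the convergence in \eqref{eq:z} takes place in $\R^d$. No other property of $\bZ$ will be assumed.


\section{Mean exceedances and profile random vectors} \label{sec:main}

\subsection{The characterization}

Throughout this section, $\bX\in\mathcal X$ has asymptotically dependent components. Let $\bT:=\bZ-\bar Z\cdot\one$ be the projection of $\bZ$ onto $\one^\perp$, and note that $\max(\bT)\ge0$. The profile random vector is defined by
$$
	\bU:\deq\bT\ \big|\ \{\max(\bT)\le E\}.
$$
Given $\bT$, the conditioning event has probability $e^{-\max(\bT)}$. The definition therefore says that, for measurable $f\ge0$,
\begin{equation}\label{eq:tilt}
	c\,\EE\{f(\bU)\}=\EE\{f(\bT)\,e^{-\max(\bT)}\}, \qquad c:=\EE\{e^{-\max(\bT)}\}\in(0,1].
\end{equation}
Let $\mathcal U$ be the class of random vectors $\bU'$ in $\one^\perp$ with $\EE\{e^{\max(\bU')}\}<\infty$. The following theorem contains Propositions~3.1, 3.3 and~3.9 and Corollary~3.5 of \citet{W2026}.

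\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\bU\in\mathcal U$, with $\EE\{e^{\max(\bU)}\}=1/c$. As $r\to\infty$,
$$
	\bX-r\cdot\one\ \big|\ \{\bar X\ge r\}\ \dto\ \bZ\ \big|\ \{\bar Z\ge0\}\ \deq\ E\cdot\one+\bU.
$$
The limit is the same under the condition $\bar X>r$.
\item[(ii)] The laws of $\bZ$ and $\bU$ determine each other. Explicitly,
\begin{equation}\label{eq:inverse}
	\pr(\bZ\ge\bx)=\frac{\EE\{e^{\max(\bU)}\wedge e^{\min(\bU-\bx)}\}}{\EE\{e^{\max(\bU)}\}}, \quad \bx\in\R^d.
\end{equation}
\item[(iii)] For any $\bU'\in\mathcal U$, the vector $\bX':=E\cdot\one+\bU'$ belongs to $\mathcal X$, with
\begin{equation}\label{eq:v}
	V(\bx)=\EE\{e^{\max(\bU'-\bx)}\}.
\end{equation}
Its components are asymptotically dependent and its profile has the law of $\bU'$.
\end{enumerate}
\end{theorem}

\subsection{Level functions}

The theorem is proved by applying a single identity to several functions of the following kind.

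\begin{definition}
A level function is a continuous map $\ell:\R^d\to\R$ such that $\ell(\by)\le\max(\by)$ and $\ell(\by+t\cdot\one)=\ell(\by)+t$ for all $\by\in\R^d$ and $t\in\R$.
\end{definition}

The maximum $m(\by):=\max(\by)$ and the mean $a(\by):=\bar y$ are level functions. If $\ell$ is a level function and $\bx\in\R^d$, then so is $\ell_\bx(\by):=\ell(\by)\wedge\min(\by-\bx)$, and
\begin{equation}\label{eq:event}
	\ell_\bx(\by)\ge r \iff \ell(\by)\ge r\ \text{ and }\ \by-r\cdot\one\ge\bx.
\end{equation}

\begin{lemma}\label{lem:key}
For every level function $\ell$,
\begin{equation}\label{eq:key}
	\lim_{r\to\infty}\pr\{\ell(\bX)\ge r\mid\max(\bX)\ge r\}=\pr\{\ell(\bZ)\ge0\}=c\,\EE\{e^{\ell(\bU)}\}.
\end{equation}
The limit is the same for the event $\{\ell(\bX)>r\}$.
\end{lemma}

The choice $\ell=m$ gives the moment condition, $\ell=a$ and $\ell=a_\bx$ give the limit law, and $\ell=m_\bx$ gives \eqref{eq:inverse}. The mean is special only in that it vanishes on $\one^\perp$, so that $e^{a(\bU)}=1$. Any other level function leaves a weight behind.

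\begin{corollary}\label{cor:level}
For every level function $\ell$,
$$
	\bX-r\cdot\one\ \big|\ \{\ell(\bX)\ge r\}\ \dto\ \bZ\ \big|\ \{\ell(\bZ)\ge0\}\ \deq\ E\cdot\one+\bU_\ell,
$$
where $\EE\{f(\bU_\ell)\}=\EE[f\{\bU-\ell(\bU)\cdot\one\}\,e^{\ell(\bU)}]/\EE\{e^{\ell(\bU)}\}$ for measurable $f\ge0$.
\end{corollary}

For $\ell=m$, this is the spectral representation $\bZ\deq E\cdot\one+\bS$ of \citet{RSW2018}, with $\bS=\bT-\max(\bT)\cdot\one$. In particular $\bT=\bS-\bar S\cdot\one$, which is how \citet{W2026} defines $\bT$. For $\ell(\by)=\bv^T\by$ with $\bv$ a probability vector, $\bU_\ell$ is the $\bv$-extremal function of \citet{HRSE2026}.

The remaining links between $\bT$ and $\bU$ in \citet[Proposition~3.6, Corollaries~3.7 and~3.8]{W2026} follow from \eqref{eq:tilt}.

\begin{corollary}\label{cor:links}
The vectors $\bT$ and $\bU$ have the same conditional law given the value of their maximum. The distribution functions $F_T$ of $\max(\bT)$ and $F_U$ of $\max(\bU)$ satisfy $dF_T(s)=c\,e^{s}\,dF_U(s)$, so that if one has a density then both do. For $s\ge0$,
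\begin{align*}
	F_U(s)&=\frac1c\Big\{e^{-s}F_T(s)+\int_0^s e^{-t}F_T(t)\,dt\Big\},\\
	F_T(s)&=c\,\Big\{e^{s}F_U(s)-\int_0^s e^{t}F_U(t)\,dt\Big\}.
\end{align*}
Finally, $\bU\mid\{\max(\bU)\ge r-E\}\dto\bT$ as $r\to\infty$.
\end{corollary}

\begin{remark}
The arXiv version of \citet{W2026} also describes $\mathcal U$ as closed under addition and scalar multiplication. This is not part of Theorem~\ref{thm:main}, and it fails in general: $(E/2,-E/2)$ belongs to $\mathcal U$ but $(E,-E)$ does not. The class is closed under convex combinations, since $\bu\mapsto e^{\max(\bu)}$ is convex.
\end{remark}


\section{Gaussian profiles} \label{sec:hr}

Let $\Gamma$ be the variogram of a centered Gaussian vector of any rank. Let $\bX^{(n)}_1,\ldots,\bX^{(n)}_n$ be independent $N(\zero,\Sigma^{(n)})$ vectors with unit variances, where
$$
	4\log(n)\cdot(\one\one^T-\Sigma^{(n)})\to\Gamma.
$$
Let $b_n>0$ solve $b_n=n\phi(b_n)$, with $\phi$ the standard normal density. The model of \citet{HR1989} is the limit law $G_\Gamma$ of $b_n(\max_{i\le n}\bX_i^{(n)}-b_n\cdot\one)$. Its generalized Pareto distribution is given by \eqref{eq:z} with $V=-\log G_\Gamma$. The factors $4$ and $n$ in these normalizations are the standard ones; they are missing from the arXiv version of \citet{W2026}.

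\begin{proposition}[\citealp{W2026}, Proposition~5.1]\label{prop:hr}
Put $P=I-d^{-1}\one\one^T$. The H\"usler--Reiss model with variogram $\Gamma$ has profile $N(\boldsymbol\mu,\Sigma)$, where
$$
	\Sigma=-\tfrac12P\Gamma P, \qquad \boldsymbol\mu=-\tfrac12P\,\diag(\Sigma).
$$
\end{proposition}

\citet{W2026} deduces this from the density of \citet{HES2025} in rank $d-1$, reaches lower ranks by approximation, and credits an independent derivation to an unpublished 2019 manuscript of Segers. \citet{HRSE2026} obtain it by tilting a Gaussian generator. Our proof conditions on a single normal variable, as \citet{HR1989} do, but uses the component mean in place of a coordinate. The regression residual then lies in $\one^\perp$, and $-\log G_\Gamma$ appears directly as a multiple of \eqref{eq:v}. No density, approximation in $\Gamma$ or tilting is involved. The formula for $G_\Gamma$ obtained along the way is known, see e.g., \citet{K2011}.


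\appendix

\section{Proofs} \label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:key}]

Put $M=\max(\bX)$ and $h=m-\ell$. The function $h$ is continuous, nonnegative and unchanged by shifts along $\one$. By \eqref{eq:z} and the continuous mapping theorem,
$$
	(M-r,\ h(\bX))\ \big|\ \{M\ge r\}\ \dto\ (\max(\bZ),\ h(\bT)).
$$
To identify this limit, move the threshold from $r$ to $r+t$. For $t\ge0$ and any $s$ that is not an atom of $h(\bT)$, the last display and \eqref{eq:tail} with $\bx=\zero$ give
\begin{align*}
	\pr\{M-r\ge t,\ h(\bX)\le s\mid M\ge r\}
	&=\frac{\pr(M\ge r+t)}{\pr(M\ge r)}\ \pr\{h(\bX)\le s\mid M\ge r+t\}\\
	&\to e^{-t}\,\pr\{h(\bT)\le s\}.
\end{align*}
So the limit has the law of the independent pair $(E,h(\bT))$. Taking the difference of the two coordinates,
$$
	\ell(\bX)-r\ \big|\ \{M\ge r\}\ \dto\ \ell(\bZ)\ \deq\ E-h(\bT).
$$
This law has no atoms. Hence the conditional probabilities of $\{\ell(\bX)\ge r\}$ and of $\{\ell(\bX)>r\}$ both converge to
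$$
	\pr\{\ell(\bZ)\ge0\}=\pr\{E\ge h(\bT)\}=\EE\{e^{\ell(\bT)-\max(\bT)}\}=c\,\EE\{e^{\ell(\bU)}\},
$$
where the last step is \eqref{eq:tilt}.
\end{proof}


\begin{proof}[Proof of Theorem~\ref{thm:main}]

(i) For $\ell=m$, \eqref{eq:key} reads $1=c\,\EE\{e^{\max(\bU)}\}$, so $\bU\in\mathcal U$. For $\ell=a$, its value is $c>0$. Divide \eqref{eq:key} for $a_\bx$ by \eqref{eq:key} for $a$. By \eqref{eq:event}, and because $\bar X\ge r$ implies $\max(\bX)\ge r$,
\begin{align*}
	\lim_{r\to\infty}\pr(\bX-r\cdot\one\ge\bx\mid\bar X\ge r)
	&=\pr(\bZ\ge\bx\mid\bar Z\ge0)\\
	&=\EE\{1\wedge e^{\min(\bU-\bx)}\}=\pr(E\cdot\one+\bU\ge\bx).
\end{align*}
This holds for all $\bx\in\R^d$, which proves both the convergence and the equality in law. The lemma also gives $\pr(\bar X>r\mid\bar X\ge r)\to1$, so either conditioning event may be used.

(ii) The law of $\bU$ is defined from that of $\bZ$. In the other direction, \eqref{eq:inverse} is the second equality in \eqref{eq:key} for $\ell=m_\bx$.

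(iii) If $g:\R^d\to\R$ is measurable and commutes with shifts along $\one$, then $g(\bX')=E+g(\bU')$. By monotone convergence,
\begin{equation}\label{eq:model}
	e^r\,\pr\{g(\bX')>r\}=e^r\,\pr\{g(\bX')\ge r\}=\EE\{e^r\wedge e^{g(\bU')}\}\ \uparrow\ \EE\{e^{g(\bU')}\}.
\end{equation}
Taking $g(\by)=\max(\by-\bx)$ and $r=\log n$ gives \eqref{eq:doa} with $V$ as in \eqref{eq:v}. Since $\bU'\in\mathcal U$, dominated convergence shows that $e^{-V}$ is a distribution function with Gumbel margins, where $\mu_k=\log\EE(e^{U_k'})$. Thus $\bX'\in\mathcal X$.

Taking $g=m_\bx$ and $g=m$ shows that $\pr\{\bX'-r\cdot\one\ge\bx\mid\max(\bX')\ge r\}$ converges to the right side of \eqref{eq:inverse}, with $\bU'$ in place of $\bU$. That expression tends to $1$ as all $x_k\to-\infty$. So no mass escapes to $-\infty$, and the components are asymptotically dependent.

Finally, $\bar X'=E$. For every $r\ge0$, the law of $\bX'-r\cdot\one$ given $\bar X'\ge r$ is therefore that of $E\cdot\one+\bU'$. Comparing with (i) and projecting onto $\one^\perp$ shows that the profile has the law of $\bU'$.
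\end{proof}


\begin{proof}[Proof of Corollary~\ref{cor:level}]

Divide \eqref{eq:key} for $\ell_\bx$ by \eqref{eq:key} for $\ell$, as in (i). The quotient of the right sides is
$$
	\frac{\EE\big(e^{\ell(\bU)}\,[1\wedge e^{\min\{\bU-\ell(\bU)\cdot\one-\bx\}}]\big)}{\EE\{e^{\ell(\bU)}\}}
	=\EE\{1\wedge e^{\min(\bU_\ell-\bx)}\}=\pr(E\cdot\one+\bU_\ell\ge\bx). \qedhere
$$
\end{proof}


\begin{proof}[Proof of Corollary~\ref{cor:links}]

By \eqref{eq:tilt}, $\pr(\bT\in d\bu)=c\,e^{\max(\bu)}\,\pr(\bU\in d\bu)$. The weight is positive and depends on $\bu$ only through $\max(\bu)$. It therefore leaves the conditional law given the maximum unchanged, and $dF_T(s)=c\,e^s\,dF_U(s)$. The two formulas follow on integrating by parts over $[0,s]$. For any Borel set $B$,
$$
	e^r\,\pr\{\bU\in B,\ \max(\bU)\ge r-E\}=\EE\{e^r\wedge e^{\max(\bU)};\ \bU\in B\}\ \uparrow\ \pr(\bT\in B)/c.
$$
Dividing by the case $B=\one^\perp$ gives the last claim.
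\end{proof}


\begin{proof}[Proof of Proposition~\ref{prop:hr}]

Write $b=b_n$ and $\bX=\bX^{(n)}_1$. Since $b^2\sim2\log n$, the variogram of $b\bX$ tends to $\Gamma$, and every entry of $\Sigma^{(n)}$ is $1+O(b^{-2})$. For large $n$, regress $\bX$ on the standard normal variable $N:=\bar X/\textup{var}(\bar X)^{1/2}$:
$$
	\bX=N\cdot\boldsymbol\rho+\bW/b, \qquad \rho_k=\textup{cov}(X_k,N)=1+O(b^{-2}).
$$
The residual $\bW$ is centered Gaussian and independent of $N$. It lies in $\one^\perp$, because $\bar X$ is a multiple of $N$. Its variogram differs from that of $b\bX$ by the terms $b^2(\rho_j-\rho_k)^2\to0$, and so tends to $\Gamma$. A centered vector in $\one^\perp$ with variogram $\Gamma'$ has covariance $-P\Gamma'P/2$. Hence the covariance $\Sigma_n$ of $\bW$ tends to $\Sigma$. From $\rho_k^2+(\Sigma_n)_{kk}/b^2=1$ we also get $b^2(1-\rho_k)\to\Sigma_{kk}/2$.

Fix $\bx\in\R^d$. For large $n$, all $\rho_k$ are positive, and
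$$
	\{b(\bX-b\cdot\one)\not\le\bx\}=\{N>b+Y_n/b\}, \qquad
	Y_n:=\min_k\frac{b^2(1-\rho_k)+x_k-W_k}{\rho_k}.
$$
Since $n\phi(b)=b$,
$$
	q_n(y):=n\,\pr(N>b+y/b)=\int_y^\infty e^{-s-s^2/(2b^2)}\,ds.
$$
Thus $q_n(y)\le e^{-y}$ for all $y$, and $q_n(y_n)\to e^{-y}$ whenever $y_n\to y$. Realize $\bW$ as $\Sigma_n^{1/2}\boldsymbol\xi$ for one vector $\boldsymbol\xi\sim N(\zero,I)$. Then $Y_n$ converges pointwise, and $|Y_n|\le C(1+\|\boldsymbol\xi\|)$ for some constant $C$ and all large $n$. By dominated convergence,
\begin{align*}
	-\log G_\Gamma(\bx)=\lim_{n\to\infty}\EE\{q_n(Y_n)\}
	&=\EE\big[e^{\max\{\Sigma^{1/2}\boldsymbol\xi-\diag(\Sigma)/2-\bx\}}\big]\\
	&=e^{-\textup{tr}(\Sigma)/(2d)}\,\EE\{e^{\max(\bU'-\bx)}\},
\end{align*}
where $\bU':=\boldsymbol\mu+\Sigma^{1/2}\boldsymbol\xi\sim N(\boldsymbol\mu,\Sigma)$ belongs to $\mathcal U$.

This is a constant multiple of \eqref{eq:v}, and a constant factor in $V$ cancels in \eqref{eq:z}. So the H\"usler--Reiss model has the same generalized Pareto distribution as $E\cdot\one+\bU'$. By Theorem~\ref{thm:main}(iii), its profile has the law of $\bU'$.
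\end{proof}


\end{document}
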